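\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Reach of Two Methods for Gaps between Zeros]{The Reach of Two Methods for Detecting Gaps between Zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjectured formula for the $2k$-th shifted moment of the zeta-function forces gaps of $k-O(\log k\log\log k)$ average spacings between zeros on the critical line, and that the formula is compatible with all gaps being at most $k+1$. We also show that the method of Montgomery and Odlyzko reaches neither $0.515$ for small gaps nor $2.8$ for large gaps, and that its recent extension to fractions does not reach $3.7$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\gamma\leq\gamma'$ for consecutive positive ordinates of non-trivial zeros of $\zeta(s)$. Near height $T$ their average distance is $2\pi/\log T$, and the extreme gaps are measured by
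$$ \lambda:=\limsup_{\gamma\to\infty}\frac{(\gamma'-\gamma)\log\gamma}{2\pi} \quad\text{ and }\quad \mu:=\liminf_{\gamma\to\infty}\frac{(\gamma'-\gamma)\log\gamma}{2\pi}. $$
Conjecturally $\lambda=\infty$ and $\mu=0$. On the Riemann Hypothesis, the successive records for $\lambda$ have come from two sources. One is the moments of $\zeta(s)$, and the other is the resonance method of Montgomery \& Odlyzko. In this note we determine, up to small errors, how much each of them yields.

Let $Z(t)$ be Hardy's function, and put
$$ X_t(x)=Z\Big(t+\frac{2\pi x}{\log T}\Big),\qquad S(x)=\frac{\sin\pi x}{\pi x},\qquad \Delta(x_1,\dots,x_k)=\prod_{i<j}(x_j-x_i). $$
To leading order, the moment conjecture of Conrey, Farmer, Keating, Rubinstein \& Snaith \cite{CFKRS} says that there is a constant $C_k>0$ for which
\begin{equation}\label{eq:mom}
\lim_{T\to\infty}\frac{1}{C_kT(\log T)^{k^2}}\int_T^{2T}\prod_{i=1}^kX_t(x_i)X_t(y_i)\,dt=\frac{\det\big(S(x_i-y_j)\big)}{\Delta(x)\Delta(y)},
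\end{equation}
locally uniformly for $x,y\in\mathbb{C}^k$. See K\"osters \cite{K} for the determinantal form. The formula is a theorem for $k\leq2$ and is open for $k\geq3$.

\begin{theorem}\label{th1}
Suppose that \eqref{eq:mom} holds for some $k\geq3$. Then, for all large $T$, there is a gap between consecutive zeros on the critical line which meets $[T,2T]$ and has length at least
$$ \big(k-O(\log k\log\log k)\big)\frac{2\pi}{\log T}. $$
The implied constant is absolute. If the Riemann Hypothesis also holds, then $\lambda\geq k-O(\log k\log\log k)$.
\end{theorem}

The main term $k$ is best possible. To state this, attach to points $\theta_1,\dots,\theta_N$ of $\mathbb{R}/N\mathbb{Z}$ the function $X(x)=\prod_j2\sin\big(\pi(x-\theta_j)/N\big)$. Its zeros are real and have average spacing $1$. When the $\theta_j$ are the rescaled eigenangles of a random unitary matrix, $X$ satisfies the analogue of \eqref{eq:mom}, with $N$ in place of $\log T$ and an expectation in place of the average over $t$.

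\begin{theorem}\label{th2}
For all $k\geq1$ and $N\geq2$ there is a translation invariant random set of $N$ points in $\mathbb{R}/N\mathbb{Z}$ with the following properties. All of its gaps are less than $k+1$, and its function $X$ has exactly the same shifted moments of orders $2,4,\dots,2k$ as that of a random unitary matrix.
\end{theorem}

Thus no inequality valid for all functions with real zeros can extract a gap greater than $k+1$ from the moments \eqref{eq:mom} of order at most $2k$. For the fourth moment this ceiling is $3$, and for the sixth it is $4$.

We turn to the resonance method. Given numbers $a_q$, not all zero, indexed by finitely many positive rationals, define
\begin{equation}\label{eq:h}
h(c)=c-\frac{\text{Re}\sum_{q}\sum_{n\geq2}a_q\overline{a_{nq}}\,g_c(n)\Lambda(n)n^{-1/2}}{\sum_q|a_q|^2},\qquad g_c(n)=\frac{2\sin\big(\pi c\frac{\log n}{\log T}\big)}{\pi\log n},
\end{equation}
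where $\Lambda$ is von Mangoldt's function. The method proves $\mu\leq c$ by making $h(c)>1$, and it proves $\lambda\geq c$ by making $h(c)<1$.

\begin{theorem}\label{th3}
There is a $\delta>0$ such that the following hold for all large $T$.
\begin{enumerate}
\item[(i)] If $a_q$ is supported on the integers $q\leq T$, then $h(0.515)<1-\delta$ and $h(2.8)>1+\delta$.
\item[(ii)] If $a_q$ is supported on the fractions with numerator and denominator at most $\sqrt{T}$, then $h(3.7)>1+\delta$.
\end{enumerate}
\end{theorem}

We now recall the earlier work. The bounds for $\mu$ and $\lambda$ in this paragraph were proved on the Riemann Hypothesis. With coefficients on the integers, the results of Montgomery \& Odlyzko \cite{MO} and of Conrey, Ghosh \& Gonek \cite{CGG} were improved to $\mu<0.5155$ and $\lambda>2.69$ by Bui, Milinovich \& Ng \cite{BMN}. Feng \& Wu \cite{FW} then reached $\lambda>2.7327$, and Preobrazhenski\u{\i} \cite{P} reached $\mu<0.515396$. Durkan \& Pearce-Crump \cite{DP} introduced coefficients on fractions and obtained $\lambda>3.638$. Hence the three constants in Theorem \ref{th3} are within $0.0004$, $0.07$ and $0.07$ of the true limits. For small gaps, different arguments gave $\mu<0.50895$ (Inoue \cite{I}) and then $\mu\leq\frac12$ (Bondarenko \& Heap \cite{BH}; see \cite{DP} for an independent and unconditional proof).

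The question of how far the resonance method can go is raised at the end of \cite{BMN}. For integer support, the limits $0.5$ and $6.2$ appear in \cite{CGG}. The first was raised to $0.5042$ by Goldston, Trudgian \& Turnage-Butterbaugh \cite{GTT}. The best previous values were $0.508$ and $3.022$, due to Inoue, Kobayashi \& Toma (see the introduction of \cite{DP}); a second proof, with $0.508157$ and $3.021323$, is in \cite{Lim}. We know of no earlier limit for fractions.

The use of moments is due to Hall, who obtained gaps of $2.63$ average spacings on the critical line from the fourth moment \cite{H2}. He also derived conditional bounds from several higher moments \cite{H1}. Theorems \ref{th1} and \ref{th2} settle the asymptotic size of the best constant that the $2k$-th moment can give.

These results fall short of the main problem. They do not improve the bounds for $\mu$ or $\lambda$ that are known on the Riemann Hypothesis alone.

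\section{The methods of Hall and of Montgomery \& Odlyzko}

Hall supposes that every gap is short, applies an inequality of Wirtinger type between each pair of consecutive zeros, and sums. This gives a relation between moments of $Z$ and $Z'$, which fails if the assumed bound on the gaps is too small.

We argue differently. By \eqref{eq:mom}, the quantities $\Delta(x)\prod_iX_t(x_i)$ have the same inner products as exterior products of translates of $S$. The translates $S(\cdot-x)$ with $0\leq x\leq m$ all lie close to a space of dimension a little larger than $m$, as in the dimension theorem of Landau \& Pollak \cite{LP}. The exterior product of a basis of this space corresponds to a single function of $t$ which is nearly divisible by $X_t(x)$ for every $x\in[0,m]$. This function cannot be large unless $X_t$ has no zero in $[0,m]$.

Montgomery \& Odlyzko count the zeros in a window of length $2\pi c/\log T$ centered at $t$, and they average the count against $|\sum a_qq^{-it}|^2$. On the Riemann Hypothesis the mean is $h(c)+o(1)$. This holds for integers up to $T(\log T)^{-2}$ by \cite[Section 2]{BMN}, and for fractions of height up to $\sqrt{T}(\log T)^{-10}$ by \cite[Proposition 1]{DP}. The mean increases with $c$. Theorem \ref{th3} therefore excludes every $c\leq0.515$ for small gaps, and every $c\geq2.8$ (or $c\geq3.7$, for fractions) for large gaps.

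As in \cite{GTT}, we bound $|h(c)-c|$ by the inequality between the arithmetic and geometric means. The gain comes from letting the weight in that inequality depend on the size of the index $nq$.

\section{Large Gaps: a lower bound from the $2k$-th moment}

In this section, we prove Theorem \ref{th1}. Let $\mathcal{H}$ be the space of real functions in $L^2(\mathbb{R})$ whose Fourier transforms are supported in $[-\frac12,\frac12]$. For real $x$, put $K_x(u)=S(u-x)$, and let a prime denote differentiation in $x$. Then $\langle f,K_x\rangle=f(x)$ for $f\in\mathcal{H}$, so that $\langle K_x,K_y\rangle=S(x-y)$. Also $\|K_x'\|\leq\pi$. The $K_l$ with $l\in\mathbb{Z}$ form an orthonormal basis, and
\begin{equation}\label{eq:samp}
K_x=\frac{\sin\pi x}{\pi}\sum_{l\in\mathbb{Z}}\frac{(-1)^l}{x-l}K_l.
\end{equation}
Given a subspace $V$ of $\mathcal{H}$, we write $r_x$ for the component of $K_x$ orthogonal to $V$. Thus $\|r_x\|$ and $\|r_x'\|$ are the distances from $K_x$ and $K_x'$ to $V$.

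\begin{lemma}\label{lem:dim}
For each large integer $m$ there is a subspace $V$ of dimension at most $m+O(\log m\log\log m)$, spanned by finite linear combinations of the $K_l$, such that
\begin{equation}\label{eq:small}
\int_0^m\big(\|r_x\|^2+\|r_x'\|^2\big)\,dx\to0\quad\text{ as } m\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\lceil\log\log m\rceil$, and place $K_0,\dots,K_m$ in $V$. For each $j\geq0$ with $2^j\leq m^2$, let $B_j$ be the set of integers $l$ with $-2^{j+1}<l\leq-2^j$, and place in $V$ the vectors
$$ \sum_{l\in B_j}(-1)^l\,l^iK_l\qquad(0\leq i<J). $$
Include also their images under the reflection $l\mapsto m-l$. The dimension is as stated.

Let $0\leq x\leq m$ and $l_j=-3\cdot2^{j-1}$. For $l\in B_j$ we have $|l-l_j|\leq\frac13(x-l_j)$ and
$$ \frac{1}{x-l}=\sum_{0\leq i<J}\frac{(l-l_j)^i}{(x-l_j)^{i+1}}+\Big(\frac{l-l_j}{x-l_j}\Big)^J\frac{1}{x-l}. $$
Insert this in \eqref{eq:samp}. The sum over $i$ contributes an element of $V$ for every $x$. What remains of the coefficient of $K_l$ is $O\big(J3^{-J}/(x-l)\big)$, and so is its derivative. A negative $l$ which lies in no block is less than $-m^2$, and its coefficient and the derivative of that coefficient are $O(1/|l|)$. The terms with $l>m$ are treated symmetrically. Therefore
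$$ \|r_x\|^2+\|r_x'\|^2\ll J^29^{-J}\Big(\frac{1}{1+x}+\frac{1}{1+m-x}\Big)+\frac{1}{m^2}. $$
The integral in \eqref{eq:small} is thus $O(J^29^{-J}\log m+1/m)$, which tends to zero.
\end{proof}

In proving the theorem we may take $k$ to be large. Choose $m=k-O(\log k\log\log k)$ so that the space $V$ of Lemma \ref{lem:dim} has dimension at most $k$. Adjoin further $K_l$ until the dimension is exactly $k$. This does not increase the integral in \eqref{eq:small}. Let $\phi_1,\dots,\phi_k$ be an orthonormal basis of $V$, so that each $\phi_i=\sum_l\phi_i(l)K_l$ is a finite sum.

Write $\mathbb{E}_T$ for the normalized integral on the left of \eqref{eq:mom}, and set
$$ \Psi_t(x_1,\dots,x_k)=\Delta(x_1,\dots,x_k)\prod_{i=1}^kX_t(x_i). $$
We give the exterior power $\bigwedge^k\mathcal{H}$ its usual inner product, for which $\langle f_1\wedge\dots\wedge f_k,\,g_1\wedge\dots\wedge g_k\rangle=\det\langle f_i,g_j\rangle$. For real $x$ and $y$, \eqref{eq:mom} gives
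\begin{equation}\label{eq:iso}
\mathbb{E}_T\big[\Psi_t(x)\Psi_t(y)\big]\to\langle K_{x_1}\wedge\dots\wedge K_{x_k},\,K_{y_1}\wedge\dots\wedge K_{y_k}\rangle.
\end{equation}
The convergence is locally uniform. By Cauchy's integral formula it remains so after differentiation in any of the variables.

Define the finite sums
\begin{align*}
F_t&=\sum_{l_1,\dots,l_k\in\mathbb{Z}}\Psi_t(l_1,\dots,l_k)\prod_{j=1}^k\phi_j(l_j),\\
G_t(x)&=\sum_{i=1}^k\phi_i(x)\sum_{l_j\in\mathbb{Z}\ (j\neq i)}\Psi_t(l_1,\dots,l_{i-1},x,l_{i+1},\dots,l_k)\prod_{j\neq i}\phi_j(l_j),
\end{align*}
and put $e_t(x)=F_t-G_t(x)$. Every term of $G_t(x)$ contains the factor $X_t(x)$. Hence
\begin{equation}\label{eq:zero}
X_t(x)=0\quad\text{ implies }\quad e_t(x)=F_t.
\end{equation}

Let $\omega=\phi_1\wedge\dots\wedge\phi_k$, and let $\omega_i(f)$ be the same product with $\phi_i$ replaced by $f$. Under \eqref{eq:iso}, $F_t$ corresponds to $\omega$, and $e_t(x)$ corresponds to
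$$ \eta(x)=\omega-\sum_i\phi_i(x)\,\omega_i(K_x). $$
That is, uniformly for $0\leq x\leq m$,
$$ \mathbb{E}_T[F_t^2]\to1,\qquad\mathbb{E}_T[e_t(x)^2]\to\|\eta(x)\|^2,\qquad\mathbb{E}_T[e_t'(x)^2]\to\|\eta'(x)\|^2. $$
Since $K_x=\sum_j\phi_j(x)\phi_j+r_x$, we have $\omega_i(K_x)=\phi_i(x)\omega+\omega_i(r_x)$ and $\sum_i\phi_i(x)^2=1-\|r_x\|^2$. Consequently
$$ \eta(x)=\|r_x\|^2\,\omega-\sum_i\phi_i(x)\,\omega_i(r_x). $$
If $f$ is orthogonal to $V$, then $\omega,\omega_1(f),\dots,\omega_k(f)$ are mutually orthogonal and $\|\omega_i(f)\|=\|f\|$. We also have $\sum_i\phi_i'(x)^2\leq\|K_x'\|^2\leq\pi^2$ and $\|r_x\|\leq1$. It follows that
$$ \|\eta(x)\|=\|r_x\|\quad\text{ and }\quad\|\eta'(x)\|\leq\pi\|r_x\|+3\|r_x'\|. $$

Any smooth real function $e$ on $[0,m]$, with $m\geq1$, satisfies $\max e^2\leq2\int_0^m(e^2+e'^2)$. Therefore, with an absolute implied constant,
$$ \limsup_{T\to\infty}\ \mathbb{E}_T\Big[\max_{0\leq x\leq m}e_t(x)^2\Big]\ll\int_0^m\big(\|r_x\|^2+\|r_x'\|^2\big)\,dx. $$
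By \eqref{eq:small}, the left side is less than $1$ when $k$ is large. So for every large $T$ there is a $t\in[T,2T]$ with $F_t^2>\max_xe_t(x)^2$. By \eqref{eq:zero}, $Z$ has no zero in $[t,t+2\pi m/\log T]$. This proves Theorem \ref{th1}.

\section{Large Gaps: what the $2k$-th moment cannot detect}

Theorem \ref{th2} has a short proof. We discretize the eigenangles as Tao \cite{T} and Rodgers \& Vallabhaneni \cite{RV} do in their work on the Alternative Hypothesis. They use $2N$ sites, whereas we use only $N+k$.

The rescaled eigenangles of a random $N\times N$ unitary matrix have density
$$ p(\theta)=\frac{1}{N!}\prod_{i<j}\big|e^{2\pi i\theta_i/N}-e^{2\pi i\theta_j/N}\big|^2 $$
with respect to the uniform probability measure on $(\mathbb{R}/N\mathbb{Z})^N$. For $0\leq\ell\leq k$, the function $p(\theta)X(x_1)\cdots X(x_{2\ell})$ is a trigonometric polynomial of period $N$ and degree at most $N-1+\ell<N+k$ in each $\theta_j$. Its mean value is therefore unchanged if each $\theta_j$ is restricted to a fixed set of $N+k$ equally spaced sites.

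The case $\ell=0$ shows that $p$ is a probability density on $N$-tuples of sites. The other cases show that this discrete model has the required moments. Translating the sites by a uniformly random amount preserves these facts and makes the model translation invariant.

Since $p$ vanishes when two points coincide, exactly $k$ sites are empty. Every gap is therefore at most $(k+1)N/(N+k)$, which proves Theorem \ref{th2}.

\section{Small and Large Gaps: the limits of resonance}

In this section, we prove Theorem \ref{th3}. For $x>0$ and a positive Lipschitz function $w$ on $[0,x]$, put
\begin{equation}\label{eq:phi}
\Phi(u)=\frac{1-u/x}{w(u)}+x\int_0^uS(v)^2\,w(u-v)\,dv\qquad(0\leq u\leq x).
\end{equation}

\begin{lemma}\label{lem:schur}
Fix $x$ and $w$. As $K\to\infty$, uniformly in the complex numbers $b_m$,
$$ \sum_{\substack{mn\leq K\\ n\geq2}}|b_mb_{mn}|\frac{\Lambda(n)}{\sqrt{n}}\bigg|\frac{2\sin\big(\pi x\frac{\log n}{\log K}\big)}{\pi\log n}\bigg|\leq\Big(\max_{[0,x]}\Phi+o(1)\Big)\sum_{m\leq K}|b_m|^2. $$
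\end{lemma}

\begin{proof}
Let $u_m=x\log(K/m)/\log K$ and $v_n=x\log n/\log K$, so that $u_{mn}=u_m-v_n$. The last factor on the left equals $2x|S(v_n)|/\log K$. We have
$$ \frac{2x|S(v_n)|}{\sqrt{n}}|b_mb_{mn}|\leq\frac{|b_{mn}|^2}{w(u_{mn})}+\frac{x^2S(v_n)^2\,w(u_m-v_n)}{n}|b_m|^2. $$
Multiply by $\Lambda(n)/\log K$ and sum. Since $\sum_{n\mid l}\Lambda(n)=\log l$, the first terms give $|b_l|^2$ the coefficient $(1-u_l/x)/w(u_l)$. For the second terms we use $\sum_{n\leq y}\Lambda(n)/n=\log y+O(1)$ and partial summation. They give $|b_m|^2$ the coefficient
$$ x\int_0^{u_m}S(v)^2\,w(u_m-v)\,dv+O\Big(\frac{1}{\log K}\Big). $$
Adding the two contributions proves the lemma.
\end{proof}

Let $D(x)$ be the infimum of $\max\Phi$ over all $w$. For coefficients on the integers, Lemma \ref{lem:schur} with $K=T$ gives
\begin{equation}\label{eq:int}
|h(c)-c|\leq D(c)+o(1).
\end{equation}

For coefficients on fractions, write $q=m/d$ in lowest terms and $n=p^e$. We divide the terms of \eqref{eq:h} into three classes, as in \cite{DP}. If $p\nmid d$, then multiplication by $n$ changes only the numerator. For each fixed $d$ we apply Lemma \ref{lem:schur} in the variable $m$, with $K=\sqrt{T}$ and $x=c/2$. If $p^e\mid d$, then only the denominator changes, and we apply the lemma in the same way for each fixed $m$.

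In the remaining case, $p^j$ exactly divides $d$ and $p^i$ exactly divides the numerator of $nq$, where $i,j\geq1$ and $i+j=e$. Such a term is $\ll(|a_q|^2+|a_{nq}|^2)\,p^{-(i+j)/2}\log p/\log T$. When $q$ is fixed we sum over $p\mid d$ and $i\geq1$. When $nq$ is fixed we sum over the primes dividing its numerator and over $j\geq1$. As $\sum_{p\mid l}(\log p)/p\ll\log\log T$ for $l\leq T$, these terms contribute $o(\sum|a_q|^2)$. Thus, for fractions,
\begin{equation}\label{eq:frac}
|h(c)-c|\leq2D(c/2)+o(1).
\end{equation}

In view of \eqref{eq:int} and \eqref{eq:frac}, Theorem \ref{th3} follows from the three inequalities
\begin{equation}\label{eq:three}
D(0.515)\leq0.48498,\qquad D(1.85)\leq1.349,\qquad D(2.8)\leq1.799.
\end{equation}

For the first, take $x=0.515$ and $w(x\tau)=f(\tau)/x$, where $f(\tau)=1.063+0.137\tau+0.23\tau^2$ and $0\leq\tau\leq1$. Then
$$ \frac{\Phi(x\tau)}{x}=\frac{1-\tau}{f(\tau)}+\int_0^\tau S(x\alpha)^2f(\tau-\alpha)\,d\alpha. $$
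With $z=\pi x\alpha$, the alternating Taylor series gives
$$ S(x\alpha)^2\leq1-\frac{z^2}{3}+\frac{2z^4}{45}-\frac{z^6}{315}+\frac{2z^8}{14175}. $$
We integrate termwise and bound the positive terms of degree above $7$ by multiples of $\tau^7$. This shows that the integral is at most
$$ y(\tau)=1.063\tau+0.0685\tau^2-0.2325\tau^3-0.0099\tau^4+0.0581\tau^5+0.0014\tau^6-0.0072\tau^7. $$
The polynomial $P(\tau)=(0.9417-y(\tau))f(\tau)-(1-\tau)$ is given exactly by
\begin{align*}
10^7P(\tau)&=10271-9561\tau-18555\tau^2-67270\tau^3+266212\tau^4\\
&\qquad-69290\tau^5-71709\tau^6-59012\tau^7+6644\tau^8+16560\tau^9.
\end{align*}
It exceeds $0.0004$ at $\tau=0,0.1,\dots,1$, and its coefficients show that $P''<0.3$ on $[0,1]$. Between these points it is therefore greater than $0.0004-0.3/800>0$. Hence $\Phi<0.515\times0.9417<0.48498$.

For the other two inequalities, let $w$ take the values in the table below. It is linear between the listed points and constant for $u\geq1$. The columns headed $\Phi$ contain the values of \eqref{eq:phi}, calculated numerically and rounded up.

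\begin{center}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$x=1.85$} & \multicolumn{2}{c}{$x=2.8$}\\
$u$ & $w$ & $\Phi$ & $w$ & $\Phi$\\ \hline
0.0 & 0.745 & 1.343 & 0.558 & 1.793\\
0.1 & 0.787 & 1.343 & 0.591 & 1.791\\
0.2 & 0.840 & 1.342 & 0.631 & 1.790\\
0.3 & 0.903 & 1.342 & 0.676 & 1.791\\
0.4 & 0.973 & 1.342 & 0.724 & 1.792\\
0.5 & 1.046 & 1.342 & 0.773 & 1.791\\
0.6 & 1.118 & 1.343 & 0.818 & 1.791\\
0.7 & 1.183 & 1.343 & 0.854 & 1.792\\
0.8 & 1.237 & 1.343 & 0.880 & 1.791\\
0.9 & 1.275 & 1.342 & 0.890 & 1.792\\
1.0 & 1.285 & 1.341 & 0.890 & 1.787\\
1.1 & 1.285 & 1.333 & 0.890 & 1.773\\
1.2 & 1.285 & 1.317 & 0.890 & 1.751\\
1.3 & 1.285 & 1.295 & 0.890 & 1.727\\
1.4 & 1.285 & 1.269 & 0.890 & 1.699\\
1.5 & 1.285 & 1.239 & 0.890 & 1.670
\end{tabular}
\end{center}

It remains to bound $\Phi$ away from these points. Between two consecutive points, the first term of \eqref{eq:phi} is convex, because $w$ is linear and non-decreasing there. The second term has second derivative
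$$ x\Big(w(0)\,(S^2)'(u)+\sum_{0\leq i<10u}\beta_i\,S\big(u-\tfrac{i}{10}\big)^2\Big), $$
where $\beta_0=w'(0^+)$ and $\beta_i$ is the jump of $w'$ at $i/10$. The negative $\beta_i$ add up to $-0.73$ when $x=1.85$ and to $-0.49$ when $x=2.8$. Moreover $|(S^2)'|\leq\int_{-1}^12\pi|\xi|(1-|\xi|)\,d\xi<2.1$. So $\Phi''\geq-4.7$ in both cases, and on $[0,1.5]$ the function $\Phi$ exceeds its largest tabulated value by at most $4.7/800<0.006$.

For $u\geq1.5$ we use $\int_0^\infty S(v)^2\,dv=\frac12$, which gives
$$ \Phi(u)\leq\frac{1-1.5/x}{w(1)}+\frac{x\,w(1)}{2}. $$
This is less than $1.34$ when $x=1.85$ and less than $1.77$ when $x=2.8$. We have now established \eqref{eq:three}, and with it Theorem \ref{th3}.

\section{Some Concluding Remarks}

We do not know whether the $2k$-th moment forces gaps of $k-O(1)$ average spacings. The loss in Theorem \ref{th1} comes entirely from the extra dimensions in Lemma \ref{lem:dim}. For small gaps the situation is simpler. Every gap in the model of Section 4 is at least $N/(N+k)$, so no finite collection of the formulas \eqref{eq:mom} can give even $\mu<1$.

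Theorem \ref{th2} concerns moments without a twist. It does not limit arguments that combine a moment with a Dirichlet polynomial whose length is a power of $T$, such as the one by which Bui \& Milinovich \cite{BM} obtained $3.18$. Likewise, Theorem \ref{th3} concerns only the mean number of zeros in a window, and the proofs of $\mu\leq\frac12$ in \cite{BH, DP} avoid it by using non-linear functions of $\log\zeta(s)$. It would be valuable to know whether a non-linear argument can carry $\lambda$ substantially beyond $3.7$.

\bibliographystyle{amsplain}

\begin{thebibliography}{20}

\bibitem{BH} A. Bondarenko and W. Heap, \textit{Half-sized gaps between zeros of the Riemann zeta function}, preprint, \texttt{arXiv:2610.26038}.

\bibitem{BM} H. M. Bui and M. B. Milinovich, \textit{Gaps between zeros of the Riemann zeta-function}, Q. J. Math. \textbf{69} (2018), 403--423.

\bibitem{BMN} H. M. Bui, M. B. Milinovich, and N. Ng, \textit{A note on the gaps between consecutive zeros of the Riemann zeta-function}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4167--4175.

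\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein, and N. C. Snaith, \textit{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem{CGG} J. B. Conrey, A. Ghosh, and S. M. Gonek, \textit{A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. \textbf{16} (1984), 421--424.

\bibitem{DP} B. Durkan and A. Pearce-Crump, \textit{Small and large gaps between zeros of Dirichlet $L$-functions}, preprint, \texttt{arXiv:2610.28527}.

\bibitem{FW} S. Feng and X. Wu, \textit{On gaps between zeros of the Riemann zeta-function}, J. Number Theory \textbf{132} (2012), 1385--1397.

\bibitem{GTT} D. A. Goldston, T. S. Trudgian, and C. L. Turnage-Butterbaugh, \textit{On the Montgomery--Odlyzko method regarding gaps between zeros of the zeta-function}, \texttt{arXiv:2201.10676}.

\bibitem{H1} R. R. Hall, \textit{Large spaces between the zeros of the Riemann zeta-function and random matrix theory}, J. Number Theory \textbf{109} (2004), 240--265.

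\bibitem{H2} R. R. Hall, \textit{A new unconditional result about large spaces between zeta zeros}, Mathematika \textbf{52} (2005), 101--113.

\bibitem{I} S. Inoue, \textit{Small gaps between consecutive zeros of the Riemann zeta-function}, preprint, \texttt{arXiv:2604.05733}.

\bibitem{K} H. K\"osters, \textit{On the occurrence of the sine kernel in connection with the shifted moments of the Riemann zeta function}, J. Number Theory \textbf{130} (2010), 2596--2609.

\bibitem{LP} H. J. Landau and H. O. Pollak, \textit{Prolate spheroidal wave functions, Fourier analysis and uncertainty, III}, Bell System Tech. J. \textbf{41} (1962), 1295--1336.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \textit{Gaps between zeros of the zeta function}, Topics in Classical Number Theory (Budapest, 1981), Colloq. Math. Soc. J\'anos Bolyai \textbf{34}.

\bibitem{Lim} \textit{On the limitations of the Montgomery--Odlyzko method for the Riemann zeta function}, preprint, \texttt{arXiv:2612.43090}.

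\bibitem{P} S. Preobrazhenski\u{\i}, \textit{A small improvement in the gaps between consecutive zeros of the Riemann zeta-function}, Res. Number Theory \textbf{2} (2016), Article 28.

\bibitem{RV} B. Rodgers and H. S. Vallabhaneni, \textit{Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble}, Glasg. Math. J. \textbf{66} (2024).

\bibitem{T} T. Tao, \textit{The alternative hypothesis for unitary matrices}, weblog post, 2019.

\end{thebibliography}

\end{document}
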